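# Polynomial-time relaxation of interacting gases coupled to a localized bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a gas of hard spheres at small fixed density, in a container of size $L$ and in contact with a reservoir only in a boundary layer of logarithmic width, relaxes in a time polynomial in $L$. Relaxation is measured by the mean square in time of the equilibrium correlations. On the torus, the bath may act in any set of positive measure. There we also show, for general translation-invariant interactions at any density, that a localized heat bath is as efficient as a global one up to a polynomial loss. The argument has three parts. First, Galilean invariance gives a commutator estimate whose constants do not depend on the interaction. Next, we deduce an observability inequality that controls the dissipation in the whole torus. Finally, a locality argument transfers the result to containers with walls. As a corollary, ergodic averages converge in polynomial time, and so does the time-averaged law of the whole gas, in total variation, for a class of initial states.

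**Contents.** 1. Introduction. 2. Preliminary results. 3. Commutator estimate on the interacting dynamics. 4. Proof of the main results.

## 1 Introduction

### 1.1 Relaxation of Hamiltonian systems with a localized bath

Let $d\ge1$ and $L\ge3$. Let $\Omega$ be either the torus $\mathbb T_L=(\mathbb R/L\mathbb Z)^d$ or a *container*, that is, an open subset of $(0,L)^d$ which is a box or has a smooth boundary. We consider particles in $\Omega$ with Hamiltonian
$$H=\frac12\sum_i|v_i|^2+W(x).$$
Two kinds of interaction are allowed.

- *Hard spheres* of diameter $1$, with elastic collisions. In a container, the centres are reflected specularly on $\partial\Omega$. A configuration is *admissible* if all distances between centres are at least $1$.
- On the torus, any continuous $W:\mathbb T_L^N\to(-\infty,+\infty]$ that is $C^2$ where it is finite and invariant under a common translation of all particles. Periodic Lennard-Jones fluids are an example.

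The flow $\Phi_t$ is defined almost everywhere and preserves the energy and the Liouville measure; see [Ale75, CIP94] for hard spheres.

We couple the gas to a bath at temperature $1$, acting only in a measurable set $\omega\subset\Omega$. We write $\gamma$ for the standard Gaussian measure on $\mathbb R^d$.

With a **heat bath** [And80], the number $N\ge 1$ of particles is fixed. Each particle located in $\omega$ has its velocity redrawn from $\gamma$ at rate $1$. The invariant measure is the probability $\mu$ proportional to $e^{-H}dx\,dv$; we assume that $\{W<\infty\}$ has positive measure. If $\Pi_i$ denotes integration of $v_i$ against $\gamma$, the Dirichlet form of the jumps is
$$\mathcal E_\omega(f)=\sum_{i=1}^N\int 1_\omega(x_i)\,|f-\Pi_if|^2\,d\mu. \tag{1.1}$$

With a **particle reservoir** of activity $z>0$, the particles are hard spheres, and a configuration $Z$ is a finite subset of $\Omega\times\mathbb R^d$. Each sphere located in $\omega$ is removed at rate $1$. New spheres $\zeta=(x,v)$ are proposed at rate $z1_\omega(x)\,dx\,\gamma(dv)$ and are accepted if they create no overlap. The invariant measure $\mu$ is the Poisson law of intensity $z\,dx\,\gamma(dv)$ conditioned on admissibility, and
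$$\mathcal E_\omega(f)=z\int\!\!\int_{\omega\times\mathbb R^d}1_{\{Z\cup\zeta\text{ admissible}\}}\,|f(Z\cup\zeta)-f(Z)|^2\,dx\,\gamma(dv)\,d\mu(Z). \tag{1.2}$$
With $|B_1|$ the volume of the unit ball, we always assume that
$$\kappa:=1-z|B_1|>0. \tag{1.3}$$
The mean density then lies between $\kappa z$ and $z$, for every $L$.

In both models, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$, and $\mathcal E_\omega(f)=\langle f,\mathcal S_\omega f\rangle$ for a bounded self-adjoint operator $\mathcal S_\omega$. If $\mathcal A$ is the Liouville operator, the Markov process $(Z_t)$ has semigroup
$$P_t=e^{t(\mathcal A-\mathcal S_\omega)}.$$

For real $f,g\in L^2(\mu)$, the **correlation function** and its **mean square** are
$$c_{f,g}(t)=\mathbb E_\mu[g(Z_0)f(Z_t)]-\mu(f)\mu(g),\qquad \mathcal R_T(f,g)=\Big(\frac1T\int_0^Tc_{f,g}(t)^2\,dt\Big)^{1/2}.$$
When $g$ is a probability density, $c_{f,g}(t)$ is the deviation from equilibrium of the mean of $f$ at time $t$, for the process started from $g\mu$. Thus a small $\mathcal R_T(f,g)$ means that this deviation is small at most times in $[0,T]$. We ask whether this happens for $T$ polynomial in the size of the system, when $\omega$ is a vanishing fraction of $\Omega$.

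Hamiltonian systems with stochastic reservoirs go back to [BL55] and are a basic setting for nonequilibrium statistical mechanics [BLR00]. At a fixed number of particles, convergence to a stationary state was studied in [GLP81, GKI85] for gases and in [EPR99, RT02] for chains of oscillators. These works do not give polynomial bounds in the size. Neither does the ergodicity of isolated hard spheres [Sim13].

The dependence on the size is raised, for chains, in [Vil09, Section 9.2]. It is understood for harmonic networks [BM22]. The anharmonic results [Men20, Lu26] are perturbations of the harmonic case; see the review [GLM26]. For gases, mixing rates have been studied when the particles do not interact directly [Yar13, LY17]. The equilibrium correlations of hard spheres are described for long times in [BGSS23], but in the Boltzmann–Grad limit, where the volume fraction tends to zero. When the bath acts everywhere, hypocoercivity gives quantitative rates [Vil09, DMS15, LW22]. To our knowledge, no polynomial bound was known for an interacting gas at fixed density whose bulk evolves deterministically.

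### 1.2 Main results

Let $b_u$ be the *boost* that adds $u\in\mathbb R^d$ to all velocities, and let
$$\partial f=\sum_i\nabla_{v_i}f$$
be the corresponding weak derivative. It is the only derivative of $f$ that enters our estimates. It vanishes for every measurable function of the positions and the relative velocities.

Our first result gives a positive answer for hard spheres in a container.

**Theorem 1.1.** *Assume (1.3). There exists $C_0=C_0(d,z)$ with the following property. Let $\Omega\subset(0,L)^d$ be a container, with a particle reservoir in*
$$\omega=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\ell\}.$$
*Let $A\ge1$ and $\varepsilon\in(0,1)$. Let $f$ be a function of the spheres located in $\Omega\setminus\omega$, with $|f|\le1$ and $|f\circ b_u-f|\le A|u|$ for all $u$. If*
$$\ell\ge C_0\log(AL/\varepsilon),\qquad T\ge(AL/\varepsilon)^{C_0},$$
*then $\mathcal R_T(f,g)\le\varepsilon$ for every measurable $g$ with $|g|\le1$.*

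In a cube, any accuracy $L^{-k}$ is therefore reached in polynomial time with a reservoir occupying a fraction $O(L^{-1}\log L)$ of the volume.

On the torus the exponents are explicit, and $\omega$ is any set of positive measure. We put $\theta=|\omega|/L^d$.

**Theorem 1.2.** *There exists $C=C(d)$ such that, for hard spheres on $\mathbb T_L$ with a particle reservoir in $\omega$ satisfying (1.3),*
$$\mathcal R_T(f,g)\le C\Big(\frac{L^{d+2}}T\Big)^{1/6}\Big(\|\partial f\|+\sqrt{\frac{L^d}{\kappa\theta}}\,\|f\|\Big)$$
*for all $T>0$, all $f$ with $f,\partial f\in L^2(\mu)$, and all $g$ with $\|g\|\le1$.*

The next result has no smallness assumption. Let $\Pi=\Pi_1\cdots\Pi_N$, and let $\overline P_t$ be the semigroup for which the bath acts in the whole torus.

**Theorem 1.3.** *There exists $C=C(d)$ with the following property. Consider $N$ particles on $\mathbb T_L$, with any interaction as in Section 1.1 and a heat bath in $\omega$. For all $T>0$, $\tau\ge1$, all $f$ with $f,\partial f\in L^2(\mu)$, and all $g$ with $\|g\|\le1$,*
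$$\mathcal R_T(f,g)\le\|\Pi f-\mu(f)\|+C\Big(\frac{NL^2}T\Big)^{1/6}\Big(\|\partial f\|+\sqrt{\frac N\theta}\,\|f\|\Big), \tag{1.4}$$
$$\mathcal R_T(f,g)\le\|\overline P_\tau f-\mu(f)\|+C\Big(\frac{NL^2}T\Big)^{1/6}\Big(\|\partial f\|+\sqrt{\frac{N\tau}\theta}\,\|f\|\Big). \tag{1.5}$$

The first term in (1.4) vanishes for every function of the velocities. For example, the normalized kinetic energy $f=(2dN)^{-1/2}\sum_i(|v_i|^2-d)$ satisfies
$$\mathcal R_T(f,g)\le C\Big(\frac{N^4L^2}{\theta^3T}\Big)^{1/6},$$
with the same constant for a gas, a liquid or a crystal. By (1.5), an observable that relaxes in time $\tau$ under the global bath relaxes under the localized one in a time polynomial in $N$, $L$, $\theta^{-1}$, $\tau$ and $\|\partial f\|$.

Theorem 1.1 has the following consequences.

**Corollary 1.4.** *Under the assumptions of Theorem 1.1,*
$$\mathbb E_\mu\Big|\frac1T\int_0^Tf(Z_t)\,dt-\mu(f)\Big|^2\le2\varepsilon.$$
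*Suppose also that $f\ge0$ and $\mu(f)>0$, and start the process from $f\mu/\mu(f)$. Then the law of the whole configuration at a uniformly chosen time in $[0,T]$ has a density $\rho_T$ with respect to $\mu$ such that*
$$\|\rho_T-1\|_{L^1(\mu)}\le\varepsilon/\mu(f).$$

**Comments.** We never treat the interaction as a perturbation, and we do not follow trajectories over long times. The interaction stays inside the operator $\mathcal A$, and we choose a multiplier whose commutator with $\mathcal A$ can be computed exactly. Informally, a slow collective drift carries every part of the gas through $\omega$, whatever its internal motion.

The idea that Galilean invariance forces mixing properties in time appears in the work of Narnhofer and Thirring on infinite quantum systems [NT89, NT91]. Our multiplier is a many-particle form of the commutator approach [JLT22] to velocity averaging [GLPS88], in the tradition of [Kat68]. The new points are its use in the presence of a localized bath, the resulting comparison with the global bath, and the transfer to containers.

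The bounds are polynomial for initial laws whose density with respect to $\mu$ is polynomially bounded. This includes $\mu$ conditioned on any event of probability at least $L^{-k}$. It does not include states macroscopically far from equilibrium. We also prove decay at most times, rather than at every large time.

**Extensions.** Section 3 uses the model only through the relation (2.2) and Lemma 2.2. It applies to any other Galilean-invariant flow and bounded reversible bath with these properties.

**Open questions.** We do not expect our exponents to be optimal. We do not know whether the layer in Theorem 1.1 can be replaced by a diffusely reflecting wall. Langevin baths, baths at unequal temperatures and chains thermostatted at their end particles are not covered.

### 1.3 Organization of the paper

Section 2 collects the properties of the Galilean group, of the baths and of the hard-sphere measure. Section 3 contains the commutator estimate and the observability inequality. Theorems 1.2 and 1.3 are proved in Subsection 4.1, and Theorem 1.1 and its corollary in Subsection 4.2.

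## 2 Preliminary results

We put $\Lambda=N$ for the heat bath. For the particle reservoir, we put $\Lambda=C_dL^d$, where $C_d\ge1$ is so large that $\Lambda\ge2(n+zL^d)$ for every admissible number $n$ of spheres. By (1.3), $C_d$ can be chosen to depend only on $d$. Until the end of Subsection 4.1, $C$ denotes constants depending only on $d$. We complexify $L^2(\mu)$ when using the spectral theorem.

### 2.1 Some properties of the Galilean group

Here $\Omega=\mathbb T_L$. Let $\sigma_y$ translate all positions by $y$. Let $n$ be the number of particles and $p=\sum_iv_i$. Set
$$m_u(v)=e^{-u\cdot v/2-|u|^2/4},\qquad w_u=\prod_im_u(v_i)=e^{-u\cdot p/2-n|u|^2/4},$$
and
$$U_tf=f\circ\Phi_t,\qquad V_yf=f\circ\sigma_y,\qquad B_uf=w_u\,(f\circ b_u). \tag{2.1}$$
These are strongly continuous unitary groups. For $B_u$, unitarity follows from $m_u(v)^2e^{-|v|^2/2}=e^{-|v+u|^2/2}$.

Since $B_u$ and $V_y$ commute, we can write $B_uV_y=e^{i(u\cdot K+y\cdot D)}$ with commuting self-adjoint operators $K_1,\dots,K_d,D_1,\dots,D_d$. The spectrum of $D$ is contained in $\frac{2\pi}L\mathbb Z^d$. We denote by
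$$\Gamma=1_{\{D=0\}}$$
the orthogonal projection onto translation-invariant functions.

**Lemma 2.1.** *For every bounded Borel function $\psi$,*
$$U_t\,\psi(K,D)\,U_{-t}=\psi(K-tD,D). \tag{2.2}$$
*Moreover, if $f,\partial f\in L^2(\mu)$, then*
$$\|B_uf-f\|\le|u|\big(\|\partial f\|+\sqrt\Lambda\,\|f\|\big). \tag{2.3}$$

*Proof.* Galilean invariance reads $\Phi_t\circ b_u=\sigma_{tu}\circ b_u\circ\Phi_t$. The flow conserves $n$ and $p$, hence $w_u$. Therefore $B_uU_t=U_tB_uV_{tu}$. Since $U_t$ commutes with translations,
$$U_tB_uV_yU_{-t}=B_uV_{y-tu}.$$
This is (2.2) for exponentials. The general case follows by uniqueness of the spectral measure.

For a unit vector $e$, the generator of $s\mapsto B_{se}$ is $e\cdot\partial-\frac12e\cdot p$. On the $n$-particle sector, $e\cdot p$ is a Gaussian coordinate of variance $n$, and $e\cdot\partial$ acts only on this coordinate. Gaussian integration by parts gives
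$$\Big\|e\cdot\partial f-\frac12(e\cdot p)f\Big\|^2=\|e\cdot\partial f\|^2+\frac12\int n|f|^2d\mu-\frac14\|(e\cdot p)f\|^2$$
for $f$ smooth and compactly supported in this coordinate. Since $n\le\Lambda$, we get (2.3) for such $f$, and then in general by density. ∎

### 2.2 Energy estimates for the bath

We write $\mathcal S,\mathcal E$ for $\mathcal S_\omega,\mathcal E_\omega$, and $\overline{\mathcal S},\overline{\mathcal E}$ for $\mathcal S_\Omega,\mathcal E_\Omega$.

**Lemma 2.2.** *We have $0\le\mathcal S\le\Lambda$. On the torus, for all $h\in L^2(\mu)$ and $u\in\mathbb R^d$,*
$$\mathcal E(\Gamma h)=\theta\,\overline{\mathcal E}(\Gamma h), \tag{2.4}$$
$$\mathcal E(B_uh)^{1/2}\le\mathcal E(h)^{1/2}+\tfrac12\sqrt\Lambda\,|u|\,\|h\|. \tag{2.5}$$

*Proof.* For the heat bath, $\mathcal S$ is a sum of $N$ orthogonal projections. For the reservoir, $-\mathcal S$ is a reversible jump generator with total rate at most $\Lambda/2$. This proves the first claim.

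If $F$ is translation invariant, then $\mathcal E_{\omega+y}(F)=\mathcal E_\omega(F)$. Averaging over $y\in\mathbb T_L$ replaces $1_\omega$ by $\theta$, which gives (2.4).

To prove (2.5), note that $m_u$ is a unit vector of $L^2(\gamma)$ with $\int m_u\,d\gamma=e^{-|u|^2/8}$.

For the heat bath, $B_{-u}\Pi_iB_u$ is the orthogonal projection onto $m_{-u}$ in the variable $v_i$. Hence
$$\|B_{-u}\Pi_iB_u-\Pi_i\|=(1-e^{-|u|^2/4})^{1/2}\le|u|/2.$$
Since $B_u$ commutes with $1_\omega(x_i)$, (2.5) follows from (1.1) and the triangle inequality.

For the reservoir, we write
$$B_uh(Z\cup\zeta)-B_uh(Z)=w_u(Z)m_u(v)\big[h(b_uZ\cup b_u\zeta)-h(b_uZ)\big]+(m_u(v)-1)\,B_uh(Z).$$
We take norms with respect to the measure in (1.2). The first term has squared norm $\mathcal E(h)$, by a shift of all velocities. The second has squared norm at most
$$z|\omega|\,(2-2e^{-|u|^2/8})\,\|h\|^2\le\tfrac14\Lambda|u|^2\|h\|^2.\qquad∎$$

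For $\|g\|\le1$, we set $g_t=P_t^*g=e^{t(-\mathcal A-\mathcal S)}g$. Since $\mathcal S$ is bounded, Duhamel's formula shows that $U_tg_t$ is $C^1$, with
$$\frac d{dt}(U_tg_t)=-U_t\mathcal Sg_t. \tag{2.6}$$
Hence $\frac d{dt}\|g_t\|^2=-2\mathcal E(g_t)$. Using also $\mathcal S^2\le\Lambda\mathcal S$, we obtain
$$\|g_t\|\le1,\qquad\int_0^\infty\mathcal E(g_t)\,dt\le\frac12,\qquad\int_0^\infty\|\mathcal Sg_t\|^2dt\le\frac\Lambda2. \tag{2.7}$$
These estimates hold in containers as well, and also with $P_t$ in place of $P_t^*$.

### 2.3 Coupling estimates for hard spheres

The next two lemmas are standard consequences of (1.3); compare [KL05]. We prove them in the form we need.

Both use the birth and death dynamics without the Hamiltonian flow. We couple two copies by making the same proposals to both and removing their common spheres at the same times. Let $\Delta_t$ be the symmetric difference of the two configurations. Each sphere of $\Delta_t$ disappears at rate $1$. A proposal made to both copies can enlarge $\Delta_t$ only if its centre is within distance $1$ of a centre of $\Delta_t$.

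**Lemma 2.3.** *For the particle reservoir, let $\mathcal F$ be the $\sigma$-algebra generated by the spheres outside $\omega$. Then*
$$\kappa\,\|h-\mu(h\mid\mathcal F)\|^2\le\mathcal E(h)\qquad\forall h\in L^2(\mu).$$
*In particular, $\kappa\|h-\mu(h)\|^2\le\overline{\mathcal E}(h)$.*

*Proof.* Couple two copies that agree outside $\omega$. Then
$$\frac d{dt}\mathbb E|\Delta_t|\le(-1+z|B_1|)\,\mathbb E|\Delta_t|=-\kappa\,\mathbb E|\Delta_t|.$$
The conditional law given $\mathcal F$ is invariant. So, for bounded $h$,
$$\big\|e^{-t\mathcal S}\big(h-\mu(h\mid\mathcal F)\big)\big\|_\infty\le2\Lambda e^{-\kappa t}\|h\|_\infty.$$
The spectral measure of $h-\mu(h\mid\mathcal F)$ for $\mathcal S$ is therefore supported in $[\kappa,\infty)$. Since $\mathcal S$ annihilates $\mathcal F$-measurable functions, the inequality holds for bounded $h$. It extends to $L^2(\mu)$ by density. ∎

Now let $\Omega\subset(0,L)^d$ be a container, viewed as a subset of $\mathbb T_{3L}$. Distances within $\Omega$ are unchanged. Let $\widetilde\mu$ be the hard-sphere measure on $\mathbb T_{3L}$ with the same activity. The *depth* of $x$ is $\operatorname{dist}(x,\partial\Omega)$ if $x\in\Omega$, and $0$ otherwise. It is a $1$-Lipschitz function. We write $Z|_r$ for the set of spheres of $Z$ at depth at least $r$.

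**Lemma 2.4.** *For $r\ge1$, the laws of $Z|_r$ under $\mu$ and $\widetilde\mu$ are at total variation distance at most $CL^d(1-\kappa)^{\lfloor r\rfloor}$.*

*Proof.* Run the birth and death dynamics in all of $\Omega$ and in all of $\mathbb T_{3L}$, starting from $\mu$ and $\widetilde\mu$. Couple them as above, with the proposals in $\Omega$ made to both. Let $a_t(r)$ be the expected number of spheres of $\Delta_t$ at depth at least $r$. For $r\ge1$,
$$\frac d{dt}a_t(r)\le-a_t(r)+(1-\kappa)\,a_t(r-1).$$
Also $a_t(r)\le CL^d$ for all $r\ge0$. By induction,
$$\limsup_{t\to\infty}a_t(r)\le CL^d(1-\kappa)^{\lfloor r\rfloor}.$$
The marginal laws remain $\mu$ and $\widetilde\mu$, and the restrictions differ with probability at most $a_t(r)$. ∎

## 3 Commutator estimate on the interacting dynamics

In this section $\Omega=\mathbb T_L$, with either bath. We show that, after a slight averaging over boosts, $g_t$ is almost translation invariant at most times. The identity (2.4) then converts dissipation in $\omega$ into dissipation everywhere.

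### 3.1 Definition of the multiplier and main properties

For $\eta>0$, define the self-adjoint contraction
$$M=e^{-\eta^2|K|^2/2}=\int_{\mathbb R^d}B_{\eta u}\,\gamma(du).$$
It commutes with $\Gamma$. Integrating (2.3) and (2.5) gives
$$\|f-Mf\|\le\sqrt d\,\eta\big(\|\partial f\|+\sqrt\Lambda\,\|f\|\big), \tag{3.1}$$
$$\mathcal E(Mh)^{1/2}\le\mathcal E(h)^{1/2}+\tfrac12\sqrt{d\Lambda}\,\eta\,\|h\|. \tag{3.2}$$
By (2.2), $\Gamma M$ commutes with $U_t$.

The multiplier is $Q=q(K,D)$, where
$$q(\xi,k)=\int_{-\infty}^0e^{-\eta^2|\xi+sk|^2}ds\quad\text{if }k\ne0,\qquad q(\xi,0)=0.$$

**Lemma 3.1.** *We have $0\le Q\le L/(2\sqrt\pi\,\eta)$. Moreover, $U_tQU_{-t}$ is strongly $C^1$, and*
$$\frac d{dt}\big(U_tQU_{-t}\big)=-U_tM^2(1-\Gamma)U_{-t}. \tag{3.3}$$

*Proof.* The Gaussian integral over the whole line is at most $\sqrt\pi/(\eta|k|)$, and $|k|\ge2\pi/L$ on the nonzero spectrum of $D$. This gives the bound.

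By (2.2), $U_tQU_{-t}=q(K-tD,D)$. Furthermore,
$$\frac d{dt}q(\xi-tk,k)=-1_{\{k\ne0\}}\,e^{-\eta^2|\xi-tk|^2}.$$
This derivative is bounded by $1$ and continuous in $t$. Dominated convergence and (2.2) give (3.3). ∎

### 3.2 The commutator estimate

**Proposition 3.2.** *Let $\|g\|\le1$, $\eta>0$ and $T\ge1$. Then*
$$\frac1T\int_0^T\|(1-\Gamma)Mg_t\|^2dt\le\frac L\eta\sqrt{\frac\Lambda T}. \tag{3.4}$$

*Proof.* Write $\langle g_t,Qg_t\rangle=\langle U_tg_t,(U_tQU_{-t})U_tg_t\rangle$. By (2.6) and (3.3), this function is $C^1$, and
$$\frac d{dt}\langle g_t,Qg_t\rangle=-\|(1-\Gamma)Mg_t\|^2-2\operatorname{Re}\langle\mathcal Sg_t,Qg_t\rangle.$$
We integrate, and use $Q\ge0$, the Cauchy–Schwarz inequality and (2.7):
$$\int_0^T\|(1-\Gamma)Mg_t\|^2dt\le\|Q\|\Big(1+2\int_0^T\|\mathcal Sg_t\|\,dt\Big)\le\frac L{2\sqrt\pi\,\eta}\big(1+\sqrt{2\Lambda T}\big).$$
Since $\Lambda T\ge1$ and $1+\sqrt2\le2\sqrt\pi$, this implies (3.4). ∎

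### 3.3 From the commutator estimate to the observability inequality

**Proposition 3.3.** *Let $T\ge\Lambda L^2$ and choose*
$$\eta=(\Lambda L^2/T)^{1/6}\le1. \tag{3.5}$$
*For $\|g\|\le1$, the function $F_t=\Gamma Mg_t$ satisfies*
$$\frac1T\int_0^T\|Mg_t-F_t\|^2dt\le\eta^2,\qquad\frac1T\int_0^T\overline{\mathcal E}(F_t)\,dt\le\frac{C\Lambda\eta^2}\theta. \tag{3.6}$$

*Proof.* The first estimate is (3.4), because $L\sqrt{\Lambda/T}=\eta^3$.

By (2.4), the bound $\mathcal S\le\Lambda$ and (3.2),
$$\sqrt\theta\;\overline{\mathcal E}(F_t)^{1/2}=\mathcal E(F_t)^{1/2}\le\mathcal E(g_t)^{1/2}+\tfrac12\sqrt{d\Lambda}\,\eta+\sqrt\Lambda\,\|Mg_t-F_t\|.$$
Take the root mean square over $[0,T]$. By (2.7), the first term contributes at most $(2T)^{-1/2}\le\eta$. The last term contributes at most $\sqrt\Lambda\,\eta$. This proves the second estimate. ∎

## 4 Proof of the main results

### 4.1 Relaxation on the torus

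*Proof of Theorems 1.2 and 1.3.* Subtracting $\mu(f)$ from $f$ does not increase $\|f\|$, so we assume $\mu(f)=0$. Then $c_{f,g}(t)=\langle f,g_t\rangle$ and $\mathcal R_T(f,g)\le\|f\|$. This proves all three estimates when $T<\Lambda L^2$.

Otherwise, choose $\eta$ as in (3.5) and decompose
$$\langle f,g_t\rangle=\langle f-Mf,g_t\rangle+\langle f,Mg_t-F_t\rangle+\langle f,F_t\rangle.$$
By (3.1) and (3.6),
$$\mathcal R_T(f,g)\le C\eta\big(\|\partial f\|+\sqrt\Lambda\,\|f\|\big)+I,\qquad I=\Big(\frac1T\int_0^T|\langle f,F_t\rangle|^2dt\Big)^{1/2}. \tag{4.1}$$
It remains to bound $I$.

*Step 1: The particle reservoir.* Lemma 2.3 gives
$$|\langle f,F_t\rangle|\le\kappa^{-1/2}\|f\|\,\overline{\mathcal E}(F_t)^{1/2}.$$
By (3.6), $I\le C\eta\sqrt{\Lambda/(\kappa\theta)}\,\|f\|$. Since $\Lambda=C_dL^d$, Theorem 1.2 follows.

*Step 2: Proof of (1.4).* The $\Pi_i$ are commuting orthogonal projections, so
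$$1-\Pi\le\sum_i(1-\Pi_i)=\overline{\mathcal S}.$$
As $\|F_t\|\le1$, we get
$$|\langle f,F_t\rangle|\le\|\Pi f\|+\|f\|\,\overline{\mathcal E}(F_t)^{1/2}.$$
Together with (3.6) and (4.1), this proves (1.4).

*Step 3: Proof of (1.5).* We may assume $\tau\eta^2\le1$, since otherwise (1.5) follows from $\mathcal R_T(f,g)\le\|f\|$. In particular, $\tau\le T$.

Since $\Gamma M$ commutes with $U_t$, (2.6) shows that $F_t$ is a mild solution of
$$\partial_tF_t=(-\mathcal A-\overline{\mathcal S})F_t+\overline{\mathcal S}F_t-\Gamma M\mathcal Sg_t.$$
Hence, for $t\ge\tau$,
$$F_t=\overline P_\tau^{\,*}F_{t-\tau}+\int_0^\tau\overline P_s^{\,*}\big(\overline{\mathcal S}F_{t-s}-\Gamma M\mathcal Sg_{t-s}\big)\,ds.$$
Pairing with $f$ gives
$$|\langle f,F_t\rangle|\le\|\overline P_\tau f\|+\int_0^\tau\overline{\mathcal E}(\overline P_sf)^{1/2}\,\overline{\mathcal E}(F_{t-s})^{1/2}ds+\|f\|\int_0^\tau\|\mathcal Sg_{t-s}\|\,ds.$$
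The energy estimate (2.7), applied to $\overline P_s$, yields
$$\int_0^\tau\overline{\mathcal E}(\overline P_sf)^{1/2}ds\le\sqrt\tau\,\|f\|.$$
We use Minkowski's inequality on $[\tau,T]$, with (3.6) and (2.7), and the bound $|\langle f,F_t\rangle|\le\|f\|$ on $[0,\tau]$. This gives
$$I\le\|\overline P_\tau f\|+\Big(C\eta\sqrt{\frac{\Lambda\tau}\theta}+\tau\sqrt{\frac\Lambda T}+\sqrt{\frac\tau T}\Big)\|f\|.$$
Each of the last two terms in the parentheses is at most $\tau\eta^3\le\eta$. With (4.1), this proves (1.5). ∎

### 4.2 Relaxation in a container

We now prove Theorem 1.1. We show that the part of $g_t$ that depends on the interior of the container approximately solves the evolution equation on a torus.

In this subsection, $c,C>0$ depend only on $d$ and $z$. We may assume $8\le\ell\le L$: the lower bound holds for large $C_0$, and $f$ is constant if $\ell>L$.

As in Section 2.3, we view $\Omega$ as a subset of $\mathbb T_{3L}$. On this torus we place a reservoir in $\widetilde\omega=\mathbb T_{3L}\setminus\Omega$, whose volume fraction is at least $2/3$. Objects related to the torus carry a tilde. Note that $\widetilde{\mathcal S}$ annihilates every function of $Z|_{\ell/2}$.

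#### 4.2.1 First step: locality of the flow

Let $\Psi_r$ be the flow of finitely many hard spheres in $\mathbb R^d$, without walls.

**Lemma 4.1.** *There exist $s=cL^{-d/2}\le1$ and $\delta=CL^de^{-c\ell}$ such that, with $\mu$-probability at least $1-\delta$,*
$$(\Phi_rZ)|_\ell=\big(\Psi_r(Z|_{\ell/2})\big)|_\ell\qquad\text{for all }|r|\le s. \tag{4.2}$$
*The same holds for $\widetilde\Phi_r$ under $\widetilde\mu$.*

*Proof.* The argument is the same for both measures. Define $a\in(0,1/4]$ by $(1+2a)^d=3/2$.

There are at most $CL^d$ spheres, so $\mathbb E\exp(\frac14\sum_i|v_i|^2)\le e^{CL^d}$. Hence, for some $C_1\ge1$, we have $\sum_i|v_i|^2\le C_1^2L^d$ except with probability $e^{-L^d}\le e^{-\ell}$. Put $s=a/(C_1L^{d/2})$. On this event, conservation of energy shows that each sphere moves by at most $a$ for $|r|\le s$. This holds both for the true flow and for the flow $\Psi_r$ started from $Z|_{\ell/2}$.

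Link two spheres of $Z$ if their centres are at distance at most $1+2a$, and call the connected components *clusters*. In both flows, spheres from different clusters do not collide for $|r|\le s$.

Every subset of an admissible configuration is admissible. By the Mecke formula, the $j$-point correlation function of the centres is therefore at most $z^j$. It also vanishes on overlapping configurations. With $k=\lfloor\ell/8\rfloor$, the expected number of self-avoiding paths with $k$ links is thus at most
$$z(3L)^d\Big(z|B_1|\big((1+2a)^d-1\big)\Big)^k\le CL^d2^{-k}.$$
If there is no such path, every cluster has diameter at most $\ell/4$.

Assume that both good events occur. Consider a sphere that is at depth at least $\ell$ at some time $|r|\le s$, in either flow. Its whole cluster starts at depth at least
$$\ell-a-\ell/4\ge\ell/2+1.$$
This cluster is contained in $Z|_{\ell/2}$, does not reach $\partial\Omega$, and meets no other sphere. It therefore evolves in the same way in both flows. This proves (4.2). ∎

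We adjust the constants so that $\delta$ also bounds the total variation distance in Lemma 2.4 for $r=\ell/2$. For large $C_0$ we have $\delta\le1$.

#### 4.2.2 Second step: comparison with the torus

Let $|g|\le1$, and let $g_t=P_t^*g$ be its evolution in the container. Since $P_t^*$ is a Markov semigroup, $|g_t|\le1$. Put
$$h_t=\mu(g_t\mid Z|_\ell),\qquad e_t=\|g_t-h_t\|_\mu,\qquad j_t=\|\mathcal Sg_t\|_\mu,$$
where the subscript indicates the measure used in the $L^2$ norm. For each $t$ we choose a Borel version of $h_t$, as a function of $Z|_\ell$, with $|h_t|\le1$. It is then also a function of configurations on the torus. By Lemma 2.3 and (2.7),
$$\int_0^\infty e_t^2\,dt\le C,\qquad\int_0^\infty j_t^2\,dt\le CL^d. \tag{4.3}$$

**Lemma 4.2.** *For $t\ge0$ and $0\le r\le s$,*
$$\|h_{t+r}-\widetilde P_r^{\,*}h_t\|_{\widetilde\mu}\le e_t+e_{t+r}+\int_t^{t+r}j_{t'}\,dt'+CL^d\sqrt\delta. \tag{4.4}$$

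*Proof.* Define $k_r(Z)=h_t\big(\Psi_{-r}(Z|_{\ell/2})\big)$. By Lemma 4.1,
$$\|k_r-U_{-r}h_t\|_\mu\le2\sqrt\delta,\qquad\|k_r-\widetilde U_{-r}h_t\|_{\widetilde\mu}\le2\sqrt\delta. \tag{4.5}$$
By (2.6), $\|g_{t+r}-U_{-r}g_t\|_\mu\le\int_t^{t+r}j_{t'}\,dt'$. Hence
$$\|h_{t+r}-k_r\|_\mu\le e_t+e_{t+r}+\int_t^{t+r}j_{t'}\,dt'+2\sqrt\delta. \tag{4.6}$$
The function $h_{t+r}-k_r$ depends only on $Z|_{\ell/2}$ and is bounded by $2$. So Lemma 2.4 gives
$$\|h_{t+r}-k_r\|_{\widetilde\mu}\le\|h_{t+r}-k_r\|_\mu+2\sqrt\delta. \tag{4.7}$$
Finally, $\widetilde{\mathcal S}k_{r'}=0$ and $\|\widetilde{\mathcal S}\|\le CL^d$. Duhamel's formula and (4.5) yield
$$\|\widetilde P_r^{\,*}h_t-\widetilde U_{-r}h_t\|_{\widetilde\mu}\le\int_0^r\big\|\widetilde{\mathcal S}(\widetilde U_{-r'}h_t-k_{r'})\big\|_{\widetilde\mu}\,dr'\le CL^d\sqrt\delta. \tag{4.8}$$
Combining (4.5)–(4.8) proves (4.4). ∎

Let $T_0\ge1$ and $m=\lceil T_0/s\rceil\le CT_0L^{d/2}$. For $r\in[0,T_0]$, we apply (4.4) on $m$ consecutive intervals of length $r/m$. Since $\widetilde P^{\,*}$ is a contraction semigroup,
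$$\|h_{t+r}-\widetilde P_r^{\,*}h_t\|_{\widetilde\mu}\le E(t,r):=2\sum_{i=0}^me_{t+ir/m}+\int_0^{T_0}j_{t+r'}\,dr'+CmL^d\sqrt\delta. \tag{4.9}$$
By Minkowski's inequality and (4.3), uniformly in $r\in[0,T_0]$,
$$\Big(\frac1T\int_0^TE(t,r)^2dt\Big)^{1/2}\le CT_0L^{3d/2}\big(T^{-1/2}+\sqrt\delta\big). \tag{4.10}$$

#### 4.2.3 Third step: application of the result on the torus

*Proof of Theorem 1.1.* The function $f$ depends only on $Z|_\ell$, and $\mu(h_t)=\mu(g)$. Therefore $c_{f,g}(t)=\operatorname{Cov}_\mu(f,h_t)$. By Lemma 2.4, replacing $\mu$ by $\widetilde\mu$ changes this covariance by at most $6\delta$. With (4.9), we obtain
$$|c_{f,g}(t+r)|\le\big|\operatorname{Cov}_{\widetilde\mu}(f,\widetilde P_r^{\,*}h_t)\big|+E(t,r)+6\delta. \tag{4.11}$$
On the torus, $\|f\|_{\widetilde\mu}\le1$, $\|h_t\|_{\widetilde\mu}\le1$ and $\|\partial f\|_{\widetilde\mu}\le A$. For each fixed $t$, Theorem 1.2 gives
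$$\Big(\frac1{T_0}\int_0^{T_0}\big|\operatorname{Cov}_{\widetilde\mu}(f,\widetilde P_r^{\,*}h_t)\big|^2dr\Big)^{1/2}\le C\Big(\frac{L^{d+2}}{T_0}\Big)^{1/6}(A+L^{d/2}).$$
Also, since $|c_{f,g}|\le1$, we have for every $r\in[0,T_0]$
$$\int_0^Tc_{f,g}(t)^2dt\le T_0+\int_0^Tc_{f,g}(t+r)^2dt.$$
Taking the root mean square of (4.11) over $(t,r)\in[0,T]\times[0,T_0]$ and using (4.10), we conclude that
$$\mathcal R_T(f,g)\le C\Big(\frac{L^{d+2}}{T_0}\Big)^{1/6}(A+L^{d/2})+\sqrt{\frac{T_0}T}+CT_0L^{3d/2}\big(T^{-1/2}+\sqrt\delta\big).$$

Let $X=AL/\varepsilon\ge3$. First choose $T_0=X^{k_0}$, with $k_0=k_0(d,z)$ so large that the first term is at most $\varepsilon/2$. The assumptions give $T\ge X^{C_0}$ and $\delta\le CX^{d-cC_0}$. If $C_0$ is large enough in terms of $d$, $z$ and $k_0$, the other terms add up to at most $\varepsilon/2$. ∎

*Proof of Corollary 1.4.* By stationarity, the variance of the time average equals
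$$\frac2{T^2}\int_0^T(T-t)\,c_{f,f}(t)\,dt\le2\mathcal R_T(f,f)\le2\varepsilon.$$

Let $J$ be the operator that reverses all velocities. It is unitary, commutes with $\mathcal S$, and satisfies $JU_tJ=U_{-t}$. Hence $P_t^*=JP_tJ$. The function $Jf$ satisfies the same assumptions as $f$. For every real $g$ with $|g|\le1$, Theorem 1.1 therefore gives
$$\mu(f)\,|\langle g,\rho_T-1\rangle|=\Big|\frac1T\int_0^Tc_{Jf,Jg}(t)\,dt\Big|\le\varepsilon.$$
Taking the supremum over $g$ completes the proof. ∎
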